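# The transference theorem by one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Green–Tao–Ziegler transference (dense model) theorem, in the general form due to Gowers. The proof uses neither the Hahn–Banach theorem nor the Weierstrass approximation theorem. The model is obtained from a partial derivative of one explicit multilinear polynomial, and the proof is a telescoping sum. The same sum recovers Gowers's exact constant. One further pigeonhole argument gives Tao's structure theorem for algebra norms, the other principal result of Gowers's paper.

## 1. Introduction

Throughout, functions are real-valued on a finite set $\Omega$, and $\mathbb E u$ is the average of $u$ over $\Omega$. We write $\langle u,v\rangle=\mathbb E\,uv$ and $x_+=\max(x,0)$. The dual of a norm is $\|u\|^*=\max\{\langle u,v\rangle:\|v\|\le1\}$.

The transference theorem says that if two non-negative functions $\mu,\nu$ are hard to distinguish, then every $f$ with $0\le f\le\mu$ is hard to distinguish from some $g$ with $0\le g\le\nu$. It is the headline result of Gowers's paper [7, Theorem 4.8], and a main step in the proof that the primes contain arbitrarily long arithmetic progressions.

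### Previous proofs

The theorem is implicit in Green and Tao [8] and explicit in Tao and Ziegler [13]. Both use an energy increment over partitions.

The simplest previous proof that I know is due to Gowers [7] and, independently, to Reingold, Trevisan, Tulsiani and Vadhan [11]. Streamlined accounts appear in Conlon, Fox and Zhao [3, §5] and in Zhao [16, Chapter 9]. It has four steps.

1. Pass to the convex hull of the test functions, and use Hahn–Banach or minimax to find one function $\phi$ that separates $f$ from every candidate $g$.
2. Optimize over $g$, to see that $\phi_+$ distinguishes $\mu$ from $\nu$.
3. Use the Weierstrass theorem to replace $\phi_+$ by a polynomial in $\phi$, controlling the error against both measures.
4. Expand the powers of $\phi$ into products of test functions.

Trevisan, Tulsiani and Vadhan [14] and Zhang [15] replace duality by boosting. The distinguishers they obtain are truncations or thresholds of sums of tests. These must still be converted into products to give the theorem considered here. Nenadov [9] recently gave a proof without separation of a different dense model theorem, for random host sets.

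### What is new

We prove the following statement directly.

**Theorem 1.** *Let $T$ be a positive integer, let $\Phi$ be a family of functions $\Omega\to[-1,1]$, and let $\mu,\nu\ge0$ with $\mathbb E\mu\le1$. Suppose that*

$$|\langle\mu-\nu,\phi_1\cdots\phi_k\rangle|\le2^{-T}\qquad\text{for all }1\le k\le T\text{ and }\phi_1,\dots,\phi_k\in\Phi.\tag{1}$$

*Then for every $f$ with $0\le f\le\mu$ there is a $g$ with $0\le g\le\nu$ such that*

$$\langle f-g,\phi\rangle\le T^{-1/2}\qquad\text{for all }\phi\in\Phi.$$

The contribution is the proof, which is given in full in Section 2. It replaces the four steps above by one identity. The two classical theorems are not quoted, and they are not reproved as lemmas. The least trivial input is that a sum of $T$ independent fair signs has mean absolute value at most $\sqrt T$.

Section 3 obtains Gowers's formulation by rescaling, and then checks that his particular constant also works. Section 4 deduces the structure theorem [7, Theorem 5.1].

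The ingredients have a history. The polynomial we use is the multilinear form of the Bernstein polynomial [2] of $x_+$. Its successive derivatives are Cover's strategy for predicting a binary sequence [4] (see [10]), and Freund's boost-by-majority [5] uses a similar random-walk potential. Replacing minimax by a prediction strategy is a well-known idea [6, 14]. The observation that is new, to my knowledge, is that this potential is *already a polynomial in the tests*. Hypothesis (1) therefore applies to it as it stands, and one object does the work of both separation and approximation.

## 2. Proof of Theorem 1

Define

$$F(y_1,\dots,y_T)=\sum_{s\in\{-1,1\}^T}(s_1+\dots+s_T)_+\prod_{t=1}^T\frac{1+s_ty_t}{2}.$$

For $y\in[-1,1]^T$, this is the expected value of $(\xi_1+\dots+\xi_T)_+$, where the $\xi_t$ are independent random signs with means $y_t$. We need three facts, the first two for $y\in[-1,1]^T$.

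**(a)** $F(y)\ge(y_1+\dots+y_T)_+$. This holds because $x_+\ge x$ and $x_+\ge0$.

**(b)** $0\le\partial_tF(y)\le1$. Indeed, $\partial_tF(y)$ is the expected value of $\frac12[(Z+1)_+-(Z-1)_+]$, where $Z=\sum_{i\ne t}\xi_i$.

**(c)** Each of the $2^T$ coefficients of $F$, including $F(0)$, has modulus at most $\frac12\sqrt T$. Indeed, each has the form $2^{-T}\sum_s\pm(s_1+\dots+s_T)_+$. By symmetry, its modulus is at most half the mean absolute value of a sum of $T$ fair signs. That mean is at most $\sqrt T$ by Cauchy–Schwarz.

Suppose that no $g$ works. For $t=1,\dots,T$ in turn, define, pointwise on $\Omega$,

$$g_t=\nu\cdot(\partial_tF)(\phi_1,\dots,\phi_{t-1},0,\dots,0).\tag{2}$$

By (b) we have $0\le g_t\le\nu$, so we can choose $\phi_t\in\Phi$ with $\langle f-g_t,\phi_t\rangle>T^{-1/2}$.

Since $F$ is affine in each variable,

$$g_t\phi_t=\nu\cdot\big[F(\phi_1,\dots,\phi_t,0,\dots,0)-F(\phi_1,\dots,\phi_{t-1},0,\dots,0)\big].$$

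Put $S=\phi_1+\dots+\phi_T$ and $H=F(\phi_1,\dots,\phi_T)$. Summing over $t$ gives

$$\sum_{t=1}^T\langle f-g_t,\phi_t\rangle=\langle f,S\rangle-\langle\nu,H-F(0)\rangle.\tag{3}$$

The left side exceeds $\sqrt T$, and $fS\le\mu S_+\le\mu H$ by (a). Hence

$$\sqrt T<F(0)\,\mathbb E\mu+\langle\mu-\nu,H-F(0)\rangle.$$

The first term is at most $\frac12\sqrt T$ by (c). So is the second, by (1) and (c), because $H-F(0)$ is a linear combination of fewer than $2^T$ non-empty products of at most $T$ tests. This is a contradiction. $\qquad\blacksquare$

**Remark 1.** The proof used the failure only of functions of the form (2). So $g$ can be taken of that form, for some $t\le T$ and $\phi_1,\dots,\phi_{t-1}\in\Phi$. In words, $g(x)/\nu(x)$ is the probability of winning a majority vote among $T$ independent voters, with ties broken fairly. The first $t-1$ voters have biases $\phi_i(x)$, and the rest toss fair coins.

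**Remark 2.** The formulation in [11] asks for two-sided bounds and for $\mathbb Eg=\mathbb Ef$. To obtain it, take $\Phi=-\Phi$ containing the constant $1$, and suppose $\mathbb Ef\le\mathbb E\nu$. Then $|\mathbb Ef-\mathbb Eg|\le T^{-1/2}$. A convex combination of $g$ with either $0$ or $\nu$ has mean exactly $\mathbb Ef$ and is within $T^{-1/2}$ of $g$ in $L_1$. Its error against each test is at most $2T^{-1/2}$.

## 3. Gowers's formulation

Let $\mu,\nu\ge0$ with $\mathbb E\mu,\mathbb E\nu\le1$, and put

$$X=\{h:|h|\le\max(\mu,\nu)\}.$$

Let $\|\cdot\|$ be a norm such that $\|u\|_\infty\le\|u\|^*$ for all $u$, and fix $\eta>0$. Assume that there are a map $\mathcal D:X\to\mathbb R^\Omega$ and positive numbers $c=c(\eta),C(1),C(2),\dots$ such that:

* **(Q1)** $\langle h,\mathcal Dh\rangle\ge c$ whenever $h\in X$ and $\|h\|\ge\eta$;
* **(Q2)** $\|\mathcal Dh_1\cdots\mathcal Dh_k\|^*\le C(k)$ whenever $k\ge1$ and $h_1,\dots,h_k\in X$.

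Every QAP-norm with respect to $X$, in the sense of [7], has these properties. We do not need the remaining conditions in that definition.

Write $B=C(1)$. We consider two thresholds. The first is explicit:

$$\varepsilon_0=2^{-T}\min_{1\le k\le T}\frac{B^k}{C(k)},\qquad\text{where }T=\lfloor B^2/c^2\rfloor+1.$$

The second is Gowers's. Fix $0<\delta<1$, and call a polynomial $P(x)=\sum_k a_kx^k$ *admissible* if $|P(x)-x_+|\le\delta/4$ on $[-B/c,B/c]$. Put

$$R(P)=|a_0|+\sum_{k\ge1}|a_k|\,C(k)\,c^{-k},\qquad\varepsilon_\delta=\frac{\delta}{4\inf_{P\text{ admissible}}R(P)}.$$

This is the number denoted $\delta/2\rho'$ in [7].

**Theorem 2.** *Suppose that $\|\mu-\nu\|\le\varepsilon_0$, or that $\|\mu-\nu\|\le\varepsilon_\delta$. Then for every $f$ with $0\le f\le\mu$ there is a $g$ with $0\le g\le\nu$ and $\|f-g\|<\eta$.*

Theorem 4.8 of [7] is the case $\varepsilon_\delta$, with the weaker conclusion $0\le g\le\nu/(1-\delta)$. The application to the primes needs only some positive threshold depending on $c$ and $C$, so $\varepsilon_0$ suffices there.

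**Proof.** Let $\Phi=\{\mathcal Dh/B:h\in X\}$. These functions take values in $[-1,1]$, since $\|\mathcal Dh\|_\infty\le\|\mathcal Dh\|^*\le B$.

Suppose that no $g$ works. If $0\le g\le\nu$, then $f-g\in X$. So (Q1) gives:

$$\text{for every }0\le g\le\nu\text{ there is }\phi\in\Phi\text{ with }\langle f-g,\phi\rangle\ge c/B.\tag{4}$$

*The threshold $\varepsilon_0$.* For $1\le k\le T$, (Q2) gives

$$|\langle\mu-\nu,\phi_1\cdots\phi_k\rangle|\le\varepsilon_0\,C(k)B^{-k}\le2^{-T}.$$

Since $T^{-1/2}<c/B$, Theorem 1 contradicts (4).

*The threshold $\varepsilon_\delta$.* This constant is defined through approximating polynomials, and the hypothesis itself supplies an admissible $P$ with $\|\mu-\nu\|R(P)\le\delta/2$.

Let $T$ now be arbitrary, and run the recursion (2), choosing each $\phi_t$ by (4). Identity (3) does not depend on (1). Inserting $fS\le\mu S_+$ and $H\ge S_+$ into it gives

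$$Tc/B\le\langle\mu-\nu,S_+\rangle+\tfrac12\sqrt T.$$

With $\psi=BS/(cT)$, this reads

$$1\le\langle\mu-\nu,\psi_+\rangle+\frac{B}{2c\sqrt T}.\tag{5}$$

The function $c\psi$ is an average of functions $\mathcal Dh$. Thus $|\psi|\le B/c$, and (Q2) gives $\|\psi^k\|^*\le C(k)c^{-k}$ for $k\ge1$. Hence

$$\langle\mu-\nu,P(\psi)-a_0\rangle\le\|\mu-\nu\|R(P)\le\delta/2.$$

The remainder $\psi_+-P(\psi)+a_0$ takes values in $[a_0-\delta/4,\,a_0+\delta/4]$. This interval contains $0$, because $|a_0|=|P(0)|\le\delta/4$. As $\mathbb E\mu,\mathbb E\nu\le1$, the inner product of the remainder with $\mu-\nu$ is at most the length $\delta/2$ of the interval.

Therefore $\langle\mu-\nu,\psi_+\rangle\le\delta<1$, which contradicts (5) for large $T$. $\qquad\blacksquare$

I do not claim that $\varepsilon_0$ is always the larger threshold. The second case is included to show that nothing in the original statement is lost.

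## 4. The structure theorem

A norm $\|\cdot\|^*$ is an *algebra norm* if $\|uv\|^*\le\|u\|^*\|v\|^*$ for all $u,v$ and $\|1\|^*=1$. The next result is Gowers's general form [7, Theorem 5.1] of a theorem of Tao [12].

Gowers first finds a decomposition by Hahn–Banach. He then repairs the ranges of its terms by a polynomial approximation and two applications of transference. We instead average the models given by Theorem 1, as in the Banach–Saks theorem [1]. Averaging preserves ranges, so no repair is needed.

**Theorem 3.** *Let $\|\cdot\|$ be a norm whose dual is an algebra norm, and let $f:\Omega\to[a,b]$. Let $\epsilon>0$, and let $\eta$ be a positive decreasing function. Then there are a number $K\le C_0(\eta,\epsilon,a,b)$ and a decomposition $f=f_1+f_2+f_3$ such that*

$$\|f_1\|^*\le K,\qquad\|f_2\|\le\eta(K),\qquad\|f_3\|_2\le\epsilon,$$

*and both $f_1$ and $f_1+f_3$ take values in $[a,b]$.*

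In particular, $\|f_2\|\le\eta(\|f_1\|^*)$. The dependence of $C_0$ on $a,b$ is suppressed in the statement in [7]. It is present in the proof there, and it is necessary because $\|f_1\|^*\ge\|f_1\|_\infty$.

**Proof.** We may assume that $[a,b]=[0,1]$. Indeed, the case $a=b$ is trivial. If $a<b$, apply the $[0,1]$ case to $(f-a)/(b-a)$, with tolerance $\epsilon/(b-a)$ and the function $K\mapsto\eta(|a|+(b-a)K)/(b-a)$.

Let $\Phi$ be the unit ball of $\|\cdot\|^*$. Then $\|h\|=\max_{\phi\in\Phi}\langle h,\phi\rangle$. This standard identity is our only use of duality, and it serves only to express the norm through tests. The set $\Phi$ is bounded and closed under taking powers, so its members take values in $[-1,1]$.

Apply Theorem 1 with $\mu=\nu=1$, for which (1) is trivial. By Remark 1 and (c), the model is a linear combination of at most $2^{T-1}$ possibly empty products of members of $\Phi$, with coefficients of modulus at most $\frac12\sqrt T$. So for every $T$ there is a function

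$$u:\Omega\to[0,1]\qquad\text{with}\qquad\|u\|^*\le3^T,\qquad\|f-u\|\le T^{-1/2}.\tag{6}$$

Let $m=\lceil10/\epsilon^2\rceil$ and $r=2m^2$. Choose integers $1=T_1<\dots<T_r$, depending only on $\eta$ and $m$, such that, with $K_i=3^{T_i}$,

$$T_{i+1}^{-1/2}\le\min\Big\{\eta(K_i),\frac1{mK_i}\Big\}.$$

Let $u_i$ be given by (6) with $T=T_i$. For $i<j$ we have

$$|\langle u_i,u_j\rangle-\langle u_i,f\rangle|\le\|u_i\|^*\,\|f-u_j\|\le1/m.$$

The $2m^2$ numbers $\langle u_i,f\rangle$ lie in $[0,1]$. So there is a set $I$ of $2m$ indices for which they are all within $1/m$ of a single $\lambda\in[0,1]$. It follows that

$$|\langle u_i,u_j\rangle-\lambda|\le2/m\qquad\text{for distinct }i,j\in I.$$

Let $p$ be the average of the $u_i$ over the first $m$ indices in $I$, and let $q$ be the average over the last $m$. Put $\sigma_i=-1$ on the first half and $\sigma_i=1$ on the second. Since $\sum_{i\in I}\sigma_i=0$,

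$$\|q-p\|_2^2=\frac1{m^2}\sum_{i,j\in I}\sigma_i\sigma_j\big(\langle u_i,u_j\rangle-\lambda\big)\le\frac{2m+4m^2\cdot(2/m)}{m^2}=\frac{10}{m}\le\epsilon^2.$$

Set $f_1=p$, $f_2=f-q$ and $f_3=q-p$. Both $f_1=p$ and $f_1+f_3=q$ take values in $[0,1]$. If $\ell$ is the $m$th index in $I$, the triangle inequality gives

$$\|f_1\|^*\le K_\ell,\qquad\|f_2\|\le T_{\ell+1}^{-1/2}\le\eta(K_\ell).$$

Take $K=K_\ell$ and $C_0=K_r$. $\qquad\blacksquare$
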